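\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Pickands' constant exceeds $1/\Gamma(1/\alpha)$, for small $\alpha$]{A short proof that Pickands' constant $H_{\alpha}$ exceeds $1/\Gamma(1/\alpha)$, for small $\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\qedsymbol}{Q.E.D.}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{abstract}
Harper disproved the conjectured formula $H_{\alpha}=1/\Gamma(1/\alpha)$ for Pickands' constants, by showing that $H_{\alpha}\geq(1.1527)^{1/\alpha}/\Gamma(1/\alpha)$ once $\alpha$ is small enough.

We give a short proof of his theorem, in which $1.1527$ may be replaced by any number below $e^{2}/2=3.6945\ldots$. It compares fractional Brownian motion, sampled on a Cantor set, with a sum of independent terms, one for each digit of the sample point. No conditioning, hitting probabilities or numerical optimisation are needed. An appendix shows that $e^{2}/2$ is best possible.
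\end{abstract}

\maketitle

\section{Introduction}
The main result of Harper's paper~\cite{harper} is the following bound for the Pickands constants $H_{\alpha}$, whose definition is recalled in \eqref{def} below.

\begin{thm}[see Corollary 1 of Harper~\cite{harper}]\label{harperthm}
For some effectively computable absolute constant $c>0$,
\[ H_{\alpha}\geq\frac{c\,\alpha^{5/2}(1.15279)^{1/\alpha}}{\Gamma(1/\alpha)}\qquad\forall\,0<\alpha\leq2. \]
Consequently $H_{\alpha}\geq(1.1527)^{1/\alpha}/\Gamma(1/\alpha)$ for all small enough $\alpha$.
\end{thm}

Harper's proof samples a stationary process on an equally spaced grid, conditions on one large value, and uses Slepian's lemma to pass to a model built from a random walk. It then needs lower bounds for the probability that Brownian motion stays under a broken line, estimates for a long product of normal distribution functions, and a numerical optimisation of the parameters.

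Here we sample on a Cantor set instead. Its gaps let us compare with a model in which every digit of the sample point contributes an independent term. Such a model can be maximised one digit at a time, which leads to the following inequality.

\begin{thm}\label{general}
Let $0<\alpha\leq2$ and $\lambda:=4\,(2\Gamma(1+1/\alpha))^{\alpha}$. Let $N\geq2$ be an integer, let $q:=2N$, and let $\mu$ be the expected maximum of $N$ independent standard normal random variables. Suppose that $v\geq0$ and $\sigma_{1},\sigma_{2},\ldots\geq0$ satisfy
\begin{equation}\label{budget}
\sum_{j\geq k}\sigma_{j}^{2}\leq v\,q^{-k\alpha}\qquad\forall\,k\geq1.
\end{equation}
Then
\[ H_{\alpha}\geq\frac{1}{4(\lambda+v)^{1/\alpha}}\exp\Bigl\{\sum_{k\geq1}\bigl(\mu\sigma_{k}-\sigma_{k}^{2}/2\bigr)\Bigr\}. \]
\end{thm}

The series converges because of \eqref{budget}. In the proof, which occupies \S2, $q$ is the base in which sample points are written and $\sigma_{k}^{2}$ is the variance given to the $k$-th digit.

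\vspace{12pt}
We now recall the definition and history of $H_{\alpha}$. Let $\{X(t)\}_{t\geq0}$ be the continuous mean zero Gaussian process with
\[ X(0)=0,\qquad\E(X(s)-X(t))^{2}=2|s-t|^{\alpha}, \]
that is, $\sqrt2$ times fractional Brownian motion of Hurst index $\alpha/2$. For a mean zero normal random variable $\xi$ write $\cE(\xi):=\exp\{\xi-\frac12\E\xi^{2}\}$, so that $\E\,\cE(\xi)=1$. The usual definition of Pickands' constant is
\begin{equation}\label{def}
H_{\alpha}:=\lim_{T\to\infty}\frac1T\,\E\sup_{0\leq t\leq T}\cE(X(t)).
\end{equation}
Pickands' theorem~\cite{pickands} (see~\cite{michna} for a full proof in this form) says that the limit exists, and that
\[ \p\Bigl(\sup_{0\leq t\leq h}Z(t)>u\Bigr)\sim\frac{hC^{1/\alpha}H_{\alpha}}{\sqrt{2\pi}}\,u^{2/\alpha-1}e^{-u^{2}/2}\qquad\text{as }u\to\infty, \]
whenever $Z$ is a continuous, mean zero, stationary Gaussian process whose covariance is $1-C|t|^{\alpha}+o(|t|^{\alpha})$ as $t\to0$, with $C>0$, and is less than $1$ on $(0,h]$. Thus \eqref{def} is the constant studied in~\cite{harper}.

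The folklore conjecture that $H_{\alpha}=1/\Gamma(1/\alpha)$ is recorded by Burnecki and Michna~\cite{bm}. It is correct for $\alpha=1,2$, and Dieker and Yakir~\cite{dy} found numerical evidence against it elsewhere. D\k{e}bicki, Michna and Rolski~\cite{dmr} proved that
\begin{equation}\label{dmr}
H_{\alpha}\geq\frac{\alpha\,(1/4)^{1/\alpha}}{8\,\Gamma(1/\alpha)}\qquad\forall\,0<\alpha\leq2,
\end{equation}
which is exactly the case $v=0$ of Theorem~\ref{general}. Michna~\cite{michna}, and later D\k{e}bicki, Hashorva, Peng and Michna~\cite{dhpm}, improved \eqref{dmr} without changing the base $1/4$. Harper raised the base to $1/2$ in~\cite{harpergp}, and then beyond $1$ in Theorem~\ref{harperthm}. We know of no other proof that reaches a base greater than $1$.

In \S3 we insert a truncated geometric sequence $\sigma_{k}$ in Theorem~\ref{general}, with the following outcome.

\begin{cor}\label{main}
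Let $1\leq\gamma<e^{2}/2=3.6945\ldots$. Then $H_{\alpha}\geq\gamma^{1/\alpha}/\Gamma(1/\alpha)$ for all small enough $\alpha$, and there is an effectively computable $c_{\gamma}>0$ such that
\[ H_{\alpha}\geq\frac{c_{\gamma}\,\gamma^{1/\alpha}}{\Gamma(1/\alpha)}\qquad\forall\,0<\alpha\leq2. \]
\end{cor}

Theorem~\ref{harperthm} follows on taking $\gamma=2$, since $\alpha^{5/2}\leq2^{5/2}$. Harper's intermediate inequalities for general stationary sequences, which have uses of their own, are neither needed nor reproved here.

\vspace{12pt}
The threshold $e^{2}/2$ cannot be raised. Shao's upper bound~\cite{shao} corresponds to a base of about $18.8$, and in Appendix B, which plays no part in the proof of Corollary~\ref{main}, we lower this to $e^{2}/2$. Hence
\begin{equation}\label{limit}
\lim_{\alpha\to0}\bigl(\Gamma(1/\alpha)H_{\alpha}\bigr)^{\alpha}=e^{2}/2.
\end{equation}

Our tools are all classical. Comparison with a model built from independent normal variables is central to~\cite{harpergp,harper}, and comparison at many scales simultaneously goes back at least to Fernique's lower bound for stationary processes~\cite{fernique}. The critical value $\sigma_{k}\approx\sqrt{2\log N}$ at which we truncate is familiar from Derrida's random energy models~\cite{derrida}. What appears to be new is their combination in Theorem~\ref{general}, and the limit \eqref{limit}.

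\section{Proof of Theorem 2}

\subsection{Two standard lemmas}
The first lemma is a known relative of the Slepian and Sudakov--Fernique inequalities. See~\cite{dmr} for comparisons of this type between Pickands constants, and~\cite{cs} for the corresponding ordering of H\"usler--Reiss distributions. Its short proof is included in Appendix A.

\begin{lem}\label{compare}
Let $(U_{i})_{i\leq n}$ and $(V_{i})_{i\leq n}$ be mean zero Gaussian vectors, with $\E(U_{i}-U_{j})^{2}\geq\E(V_{i}-V_{j})^{2}$ for all $i,j$. Then $\E\max_{i}\cE(U_{i})\geq\E\max_{i}\cE(V_{i})$.
\end{lem}

The second is a form of the Bonferroni argument behind \eqref{dmr}.

\begin{lem}\label{grid}
With $\lambda$ as in Theorem~\ref{general}, for every integer $m\geq1$ we have
\[ \E\max_{i=0,\ldots,m-1}\cE\bigl(\sqrt{\lambda}\,X(i)\bigr)\geq m/2. \]
\end{lem}

\begin{proof}
Positive numbers $x_{i}$ satisfy $\max_{i}x_{i}\geq\sum_{i}x_{i}-\sum_{i<j}\sqrt{x_{i}x_{j}}$, because each of them is at most its geometric mean with the largest. Take $x_{i}=\cE(\sqrt{\lambda}\,X(i))$, so that $\E x_{i}=1$. The identity
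\[ \sqrt{\cE(\xi)\cE(\xi')}=\cE\Bigl(\frac{\xi+\xi'}{2}\Bigr)e^{-\E(\xi-\xi')^{2}/8} \]
gives $\E\sqrt{x_{i}x_{j}}=e^{-\lambda|i-j|^{\alpha}/4}$, and therefore
\[ \sum_{i<j}\E\sqrt{x_{i}x_{j}}\leq m\int_{0}^{\infty}e^{-\lambda t^{\alpha}/4}\,dt=m\,(4/\lambda)^{1/\alpha}\,\Gamma(1+1/\alpha)=m/2.\qedhere \]
\end{proof}

\subsection{Comparison on a Cantor set}
Put $L:=(\lambda+v)^{1/\alpha}$, and fix integers $m,K\geq1$. For each string of integers $a=(a_{0},\ldots,a_{K})$ with $0\leq a_{0}<m$ and $0\leq a_{1},\ldots,a_{K}<N$, define
\[ t(a):=2L\sum_{k=0}^{K}a_{k}q^{-k},\qquad Y(a):=\sqrt{\lambda}\,X(a_{0})+\sum_{k=1}^{K}\sigma_{k}\,g_{k,a_{k}}, \]
where the $g_{k,i}$ are standard normal, and independent of each other and of $X$.

Since $2(N-1)\leq q-1$, the digits after the $k$-th contribute between $0$ and $Lq^{-k}$ to $t(a)$. Thus $0\leq t(a)\leq2Lm$, and if $a$ and $b$ first differ in place $k$ then
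\begin{equation}\label{gap}
|t(a)-t(b)|\geq L\,(2|a_{k}-b_{k}|-1)\,q^{-k}\geq L\,|a_{k}-b_{k}|\,q^{-k}.
\end{equation}
For the same pair, \eqref{budget} gives
\[ \tfrac12\E(Y(a)-Y(b))^{2}=\lambda|a_{0}-b_{0}|^{\alpha}+\sum_{\substack{1\leq j\leq K\\a_{j}\neq b_{j}}}\sigma_{j}^{2}\leq
\begin{cases}(\lambda+v)|a_{0}-b_{0}|^{\alpha}&\text{if }k=0,\\ v\,q^{-k\alpha}&\text{if }k\geq1.\end{cases} \]
In both cases \eqref{gap} shows this is at most $|t(a)-t(b)|^{\alpha}=\frac12\E(X(t(a))-X(t(b)))^{2}$. So Lemma~\ref{compare} yields
\[ \E\sup_{0\leq t\leq2Lm}\cE(X(t))\geq\E\max_{a}\cE(Y(a)). \]

Now $\cE(Y(a))$ is a product of positive factors, one for each digit. These may be maximised separately, and their maxima are independent. By Lemma~\ref{grid} and Jensen's inequality,
\begin{align*}
\E\max_{a}\cE(Y(a))&=\E\max_{0\leq i<m}\cE\bigl(\sqrt{\lambda}\,X(i)\bigr)\cdot\prod_{k=1}^{K}\E\exp\Bigl\{\sigma_{k}\max_{0\leq i<N}g_{k,i}-\sigma_{k}^{2}/2\Bigr\}\\
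&\geq\frac m2\exp\Bigl\{\sum_{k=1}^{K}\bigl(\mu\sigma_{k}-\sigma_{k}^{2}/2\bigr)\Bigr\}.
\end{align*}
Divide by $2Lm$, let $m\to\infty$ using \eqref{def}, and then let $K\to\infty$. This proves Theorem~\ref{general}.\qed

\section{Proof of Corollary 1}
The expression $\mu\sigma-\sigma^{2}/2$ is largest at $\sigma=\mu$. We therefore give this value to the first few $\sigma_{k}$, and let the others decay at the rate that \eqref{budget} requires. Fix $N\geq2$ and $A\geq0$, and set
\[ r:=q^{-\alpha/2},\qquad J:=\Bigl\lfloor\frac{A}{\alpha\log q}\Bigr\rfloor,\qquad\sigma_{k}:=\mu\min\{1,r^{k-J}\},\qquad v:=\frac{\mu^{2}r^{-2J}}{1-r^{2}}. \]
Summing geometric series, we see that \eqref{budget} holds and that
\[ S:=\sum_{k\geq1}\bigl(\mu\sigma_{k}-\sigma_{k}^{2}/2\bigr)=\mu^{2}\Bigl(\frac J2+\frac{r}{1-r}-\frac{r^{2}}{2(1-r^{2})}\Bigr). \]

Write $\eta:=\mu^{2}/(2\log q)$, and let $\alpha\to0$. Then $1-r\sim\frac12\alpha\log q$ and $r^{-2J}\to e^{A}$, while $\alpha\Gamma(1/\alpha)^{\alpha}\to1/e$ by Stirling's formula. It follows that
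\[ \alpha S\to\eta(A+3),\qquad\alpha v\to2\eta e^{A},\qquad\alpha\lambda\to4/e, \]
and so by Theorem~\ref{general}
\[ \liminf_{\alpha\to0}\bigl(\Gamma(1/\alpha)H_{\alpha}\bigr)^{\alpha}\geq\lim_{\alpha\to0}\frac{\alpha\Gamma(1/\alpha)^{\alpha}\,e^{\alpha S}}{4^{\alpha}(\alpha\lambda+\alpha v)}=\frac{e^{\eta(A+3)}}{4+2\eta e^{A+1}}. \]

It is classical that $\mu\sim\sqrt{2\log N}$ as $N\to\infty$ (see e.g.~\cite[\S2.5]{blm}). Hence $\eta\to1$, and the right hand side tends to $e^{3}/(4e^{-A}+2e)$. Already for $A=0$ this is $e^{3}/(4+2e)>2$, which suffices for Theorem~\ref{harperthm}, and as $A\to\infty$ it tends to $e^{2}/2$.

Thus, given $1\leq\gamma<e^{2}/2$, we can choose $A$, then $N$, and then $\alpha_{0}\in(0,2]$, all effectively, so that $\Gamma(1/\alpha)H_{\alpha}\geq\gamma^{1/\alpha}$ for $0<\alpha\leq\alpha_{0}$. For $\alpha_{0}\leq\alpha\leq2$ we use Theorem~\ref{general} with $v$ and all the $\sigma_{k}$ equal to zero, which is \eqref{dmr}. The corollary follows with $c_{\gamma}=\frac18\alpha_{0}(4\gamma)^{-1/\alpha_{0}}$.\qed

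\appendix

\section{Proof of the comparison lemma}
We prove Lemma~\ref{compare} by the usual Gaussian interpolation with a smoothed maximum, as in Chatterjee's proof~\cite{chatterjee} of the Sudakov--Fernique inequality. For $p>1$ and $x\in\R^{n}$ let $F(x):=(\sum_{i}e^{px_{i}})^{1/p}$, and denote its partial derivatives by subscripts. Then
\[ F_{ij}=-(p-1)F^{1-2p}e^{p(x_{i}+x_{j})}\leq0\quad(i\neq j),\qquad\text{and}\qquad\sum_{j}F_{ij}=F_{i}, \]
the latter because adding $y$ to every coordinate multiplies $F$ by $e^{y}$.

We may take $U$ and $V$ to be independent. Put $\Delta_{ij}:=\E U_{i}U_{j}-\E V_{i}V_{j}$, and
\[ W_{i}(s):=\sqrt{s}\,U_{i}+\sqrt{1-s}\,V_{i}-\tfrac12\bigl(s\,\E U_{i}^{2}+(1-s)\,\E V_{i}^{2}\bigr),\qquad0\leq s\leq1. \]
As $F$ and its derivatives grow at most exponentially, $\E F(W(s))$ is continuous on $[0,1]$ and may be differentiated under the expectation on $(0,1)$. Gaussian integration by parts gives
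\begin{align*}
\frac{d}{ds}\E F(W(s))&=\frac12\sum_{i,j}\Delta_{ij}\,\E F_{ij}(W(s))-\frac12\sum_{i}\Delta_{ii}\,\E F_{i}(W(s))\\
&=-\frac14\sum_{i\neq j}(\Delta_{ii}+\Delta_{jj}-2\Delta_{ij})\,\E F_{ij}(W(s))\;\geq\;0,
\end{align*}
since the bracket equals $\E(U_{i}-U_{j})^{2}-\E(V_{i}-V_{j})^{2}\geq0$. Hence $\E F(W(1))\geq\E F(W(0))$. Finally $\max_{i}e^{x_{i}}\leq F(x)\leq n^{1/p}\max_{i}e^{x_{i}}$, so the lemma follows on letting $p\to\infty$.\qed

\section{Sharpness of Corollary 1}
Together with Corollary~\ref{main} and Stirling's formula, the next bound gives \eqref{limit}. It comes from using Lemma~\ref{compare} in the opposite direction, followed by a standard chaining argument with increasing moments.

\begin{prop}
For all $0<\alpha\leq2$ we have $H_{\alpha}\leq4\,(e^{3}\alpha/2)^{1/\alpha}$.
\end{prop}

\begin{proof}
This time let $r:=2^{-\alpha/2}$, $\nu:=\sqrt{2\log2}$ and $\sigma_{k}:=\nu r^{k-1}$, and define $T$ by
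\[ T^{\alpha}:=\sum_{k\geq1}\sigma_{k}^{2}=\frac{\nu^{2}}{1-r^{2}}\geq\frac2\alpha. \]
By Lemma~\ref{compare} and the continuity of $X$, the quantity $\E\sup_{t\in I}\cE(X(t))$ takes the same value $Q$ for every interval $I\subset[0,\infty)$ of length $T$. Covering a long interval by such intervals, we get $H_{\alpha}\leq Q/T$.

Attach independent standard normal variables $g_{w}$ to the finite binary words $w$. For each $t\in[0,T]$ fix a binary expansion $t/T=0.a_{1}a_{2}\ldots$, and let $Y(t):=\sum_{k\geq1}\sigma_{k}g_{a_{1}\ldots a_{k}}$, which has variance $T^{\alpha}$. If the expansions for $s$ and $t$ first differ in place $k$, then
\[ \tfrac12\E(Y(s)-Y(t))^{2}=\sum_{j\geq k}\sigma_{j}^{2}=(2^{1-k}T)^{\alpha}\geq|s-t|^{\alpha}. \]
So Lemma~\ref{compare} and Fatou's lemma, applied on finite subsets of $[0,T]$, give
\[ Q\leq e^{-T^{\alpha}/2}\sup_{K}\E M_{1,K},\qquad\text{where}\quad M_{k,K}:=\max_{a_{k},\ldots,a_{K}\in\{0,1\}}\exp\Bigl\{\sum_{j=k}^{K}\sigma_{j}g_{a_{k}\ldots a_{j}}\Bigr\} \]
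and $M_{K+1,K}:=1$.

The variable $M_{k,K}$ is distributed as the larger of two copies of $e^{\sigma_{k}g}M_{k+1,K}$, where $g$ is standard normal and independent of $M_{k+1,K}$. The exponents $p_{k}:=\nu/\sigma_{k}$ increase from $p_{1}=1$, so the $L^{p_{k}}$ norms satisfy
\[ \|M_{k,K}\|_{p_{k}}\leq2^{1/p_{k}}e^{p_{k}\sigma_{k}^{2}/2}\,\|M_{k+1,K}\|_{p_{k}}\leq e^{\nu\sigma_{k}}\|M_{k+1,K}\|_{p_{k+1}}. \]
Iterating, and using $1/(1-e^{-x})\leq1+1/x$ for $x>0$, we find $\E M_{1,K}\leq e^{\nu^{2}/(1-r)}\leq4e^{4/\alpha}$. Therefore $H_{\alpha}\leq4T^{-1}e^{4/\alpha-T^{\alpha}/2}\leq4(e^{3}\alpha/2)^{1/\alpha}$.
\end{proof}

\end{document}
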